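# Dispersive waves and complex poles of the KdV equation at small time, for initial singularities of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCue, Lustri, VandenHeuvel, Zhang, King and Chapman used formal exponential asymptotics to predict the dispersive waves that the Korteweg–de Vries (KdV) equation produces as $t\to0^+$ from analytic data with complex double poles. We prove their formula for the remainder of the optimally truncated Taylor series, and extend it to poles and branch points of every order $\beta>0$. For double poles we also obtain the first corrections; a nonzero residue contributes at relative order $t^{1/2}\log t$. The exponential that describes the waves is shown to locate the lowest complex poles of the solution. These lie above the level of the initial singularity by an amount of order $t^{1/2}\log(1/t)$ if $\beta\le2$, and below it by an amount of order $t^{1/\beta}$ if $\beta>2$. For $\beta<2$ we prove that infinitely many poles are born at the singularity, on the scale $t^{1/3}\log^{2/3}(1/t)$, and find their trajectories.

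**Keywords:** KdV equation, complex-plane singularities, exponential asymptotics, optimal truncation, Marchenko equation

## 1. Introduction

The inverse-scattering transform [5] gives a detailed account of the solitons and radiation that develop at large times from the KdV problem

$$u_t+6uu_x+u_{xxx}=0,\qquad u(x,0)=u_0(x),\quad x\in\mathbb R. \tag{1.1}$$

The first appearance of the radiation is harder to see. For analytic $u_0$ it is exponentially small as $t\to0^+$, so no term of the Taylor series $\sum t^nu_n(x)$ contains it. Its size is set by the complex singularities of $u_0$.

McCue et al. [12] studied this limit when $u_0\sim A_0/(x-x_0)^2+A_1/(x-x_0)$ near a complex point $x_0$. They derived a formula for the waves, their (2.12) with far-field form (1.5), and described the poles that leave $x_0$ by a tritronquée solution of Painlevé II. Their arguments are formal. Among their open problems are a rigorous treatment, the corrections involving $A_1$, and singularities other than double poles. We address these three questions.

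Formal methods have since been applied to a fifth-order KdV equation [10]. For Burgers' equation, matched asymptotics have been developed for branch points [18] and jumps [6] in the data, where logarithms enter the pole trajectories. On the rigorous side, Costin & Tanveer proved Borel summability for nonlinear evolution equations in far-field sectors [3] and analysed singularity formation for a Harry Dym equation [2]. Rybkin [15] and Grudsky & Rybkin [7] deformed contours in the Marchenko kernel to show that suitable KdV solutions are meromorphic in $x$. We also use that device. These works do not give the small-time waves or pole locations for (1.1).

We assume that $u_0$ is real on $\mathbb R$ and holomorphic in

$$\Omega=\mathbb C\setminus\{iy:\ y\in\mathbb R,\ |y|\ge y_0\},\qquad y_0>0,$$

and that $u_0=O(|x|^{-3})$ at infinity in closed sectors avoiding the imaginary axis. Near $x_0=iy_0$ we assume a convergent expansion

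$$u_0(x)=q(w)=w^{-\beta}(B+B_1w+\cdots),\qquad w=i(x-x_0),\quad \beta>0,\quad B\ne0, \tag{1.2}$$

with the principal power. For a double pole, $B=-A_0$ and $B_1=iA_1$. Except in Theorem 2, we leave out the degenerate case $\beta=2$, $B=N(N+1)$ with $N\in\mathbb N$, $B_1=0$, which includes the waveless $N$-soliton data. Examples are $c\,\mathrm{sech}^\beta x$, and $c(1+x^2)^{-\beta}$ for $\beta\ge3/2$. No smallness is assumed.

The paper is arranged as follows. In section 2 we show that, for $x<-y_0/\sqrt3$ and $\beta<4$, the solution differs from its optimally truncated series at leading order by

$$\sqrt{\frac{2}{3\pi t}}\ \mathrm{Re}\left\{k_*^{1/2}\,\sigma(k_*)\,e^{16itk_*^3-i\pi/4}\right\},\qquad k_*=\left(\frac{x_0-x}{12t}\right)^{1/2}. \tag{1.3}$$

Here $\sigma$ is a Stokes multiplier. It decays algebraically for $\beta<2$, tends to the constant found in [12] for $\beta=2$, and grows like a stretched exponential for $\beta>2$. For $\beta\ge4$ the result holds with a shifted saddle point. Section 3 locates the complex poles. Section 4 checks our formulae against known ones, and section 5 lists what remains open. The asymptotics of $\sigma$ are proved in appendix A.

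## 2. Small-time analysis for (1.1) with (1.2)

### 2.1. Scattering data and the Stokes multiplier

Let $f_\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, be the Jost solutions of $f''+(k^2+u_0)f=0$. Their Volterra equations can be solved along rays of direction $\pm e^{-i\theta}$ whenever $|\theta|<\pi/2$ and $\mathrm{Im}(ke^{-i\theta})\ge0$. By Cauchy's theorem the results agree, so $f_\pm$ are holomorphic for $x\in\Omega$ and $-\pi/2<\arg k<3\pi/2$.

With $[f,g]=fg'-f'g$ and $-k=e^{i\pi}k$, put

$$a(k)=\frac{[f_-(k),f_+(k)]}{2ik},\qquad \sigma(k)=-\frac{e^{2ky_0}}{2k}\,[f_+(k),f_-(-k)].$$

Then $\sigma$ is holomorphic for $\mathrm{Re}\,k>0$, and $a=1+(2ik)^{-1}\int_{\mathbb R}u_0\,dx+O(k^{-2})$ in closed subsectors. We write $K_0$ for a radius beyond which $|a(\pm k)|\ge1/2$ in the sector in use. For $k>0$ the left and right reflection coefficients are

$$L(k)=\overline{L(-k)}=\frac{i\sigma(k)e^{-2ky_0}}{a(k)},\qquad R(-k)=\overline{R(k)}=-\frac{i\sigma(k)e^{-2ky_0}}{a(-k)}. \tag{2.1}$$

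Estimating $\sigma$ is a problem of above-barrier reflection, for which the Born and turning-point mechanisms are classical [1, 14]. We need the following versions for complex $k$.

**Proposition 1.** *Let $k\to\infty$ in a closed subsector of $\mathrm{Re}\,k>0$.*

*(a) For every $\epsilon>0$, $\sigma=O(e^{\epsilon|k|})$.*

*(b) If $\beta<2$, then $\sigma\sim2\pi B(2k)^{\beta-2}/\Gamma(\beta)$.*

*(c) If $\beta=2$, let $\nu=(B+\frac14)^{1/2}$ and $\kappa=B_1/2k$. Let $Q$ be the primitive of $q$ with $Q=-B/w+B_1\log w+O(w)$ as $w\to0$, and let $Q_\pm$ be its limits as $x\to\pm\infty$. Then*

$$\sigma=-\frac{2\pi(2k)^{-2\kappa}e^{-(Q_++Q_-)/2k}}{\Gamma(\frac12+\nu-\kappa)\Gamma(\frac12-\nu-\kappa)}+O(k^{-2}). \tag{2.2}$$

*Thus $\sigma\sim-2\cos\pi\nu$, unless $B=N(N+1)$, when $\sigma\sim(-1)^N\pi B_1/k$.*

*(d) If $\beta>2$, fix $\theta_0\in[0,\pi/6]$. On $\arg k=\theta_0$ the equation $\lambda^\beta=-Bk^{\beta-2}$ has one root $\lambda_j$ with $|\arg\lambda_j|\le\pi/\beta$, or two if $Bk^{\beta-2}>0$. Let $w_j\sim\lambda_j/k$ be the corresponding zeros of $k^2+q$, and put*

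$$S_j(k)=kw_j+\int_{w_j}^{y_0}\left(k-\sqrt{k^2+q}\right)dw.$$

*The path leaves a small fixed disc about $w=0$ radially, and outside that disc the square root is close to $k$. In a sector about $\arg k=\theta_0$,*

$$\sigma=-\sum_je^{2S_j}(1+o(1)),\qquad S_j=c_\beta\lambda_j+O(k^{1-4/\beta}),\qquad c_\beta=\frac{\sqrt\pi\,\Gamma(1-1/\beta)}{2\,\Gamma(3/2-1/\beta)}, \tag{2.3}$$

*with holomorphic error terms.*

We also use the following standard facts. The solution is smooth, and it stays in $H^4\cap L^2(x^4dx)$ by Kato's theorem [8]. Hence $(1+|x|)u$ is bounded in $L^1$ for bounded $t$, and inverse scattering applies [4, 5, 11]. With finite sums over the bound states, let

$$F_+(s,t)=\frac1{2\pi}\int_{\mathbb R}Re^{iks+8ik^3t}dk+\sum_j\gamma_j^+e^{-\mu_js+8\mu_j^3t},$$

$$F_-(s,t)=\frac1{2\pi}\int_{\mathbb R}Le^{-iks-8ik^3t}dk+\sum_j\gamma_j^-e^{\mu_js-8\mu_j^3t}.$$

For real $x$ and $t$, the operators in the Marchenko equations

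$$\mathcal K_\pm(x,y)+F_\pm(x+y,t)\pm\int_x^{\pm\infty}\mathcal K_\pm(x,z)F_\pm(z+y,t)\,dz=0 \tag{2.4}$$

are boundedly invertible on $L^2$, and $u=\pm2\frac{d}{dx}\mathcal K_\pm(x,x)$. The Jost solutions of $u(\cdot,t)$ are $e^{\pm ikx}\pm\int_x^{\pm\infty}\mathcal K_\pm(x,y)e^{\pm iky}dy$.

### 2.2. The form of the dispersive waves

By (2.1), both $F_\pm(2x,t)$ involve the exponent

$$\Theta(k)=-2kw-8ik^3t=\tfrac12\Theta_*(3\zeta-\zeta^3),\qquad \zeta=k/k_*,\quad \Theta_*=16itk_*^3, \tag{2.5}$$

where $k_*$ is the principal root in (1.3).

Write Proposition 1 as $\sigma=\sum_j\sigma_j(1+o(1))$. For $\beta\le2$ there is one term, the power of $k$ given in (b) or (c), and we set $k_1=k_*$. For $\beta>2$ we have $\sigma_j=-e^{2S_j}$, and $k_j\sim k_*$ denotes the nearby critical point of $\Theta+2S_j$. It exists for $|x-x_0|\asymp1$ because $S_j=o(k)$. Define

$$W_j=-\frac{\sigma_j(k_j)\,e^{\Theta(k_j)}}{\sqrt{24\pi\Theta_*}},\qquad W=\sum_jW_j,\qquad \|W\|=\sum_j|W_j|, \tag{2.6}$$

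with $\sqrt{\Theta_*}=4t^{1/2}e^{i\pi/4}k_*^{3/2}$. Direct differentiation gives

$$\partial_x\log W_j=-2ik_*(1+o(1)). \tag{2.7}$$

For $\beta>2$ the shift of the saddle changes the exponent by $O(S_j'^2/\Theta'')$, so

$$\log W_j=\Theta_*+2c_\beta\lambda_j(k_*)-\tfrac12\log(24\pi\Theta_*)+O(k_*^{1-4/\beta}). \tag{2.8}$$

We record one saddle-point calculation. Let $|x-x_0|\asymp1$. Take a contour that crosses $k_*$ in a direction within $\pi/4$ of $e^{-i\pi/4}k_*^{-1/2}$, and on which $\mathrm{Re}(\Theta-\Theta_*)\le-c|\Theta_*||\zeta-1|^2$. If $A$ is bounded, is holomorphic near $\zeta=1$, and tends to $1$ as $\zeta\to1$ and $t\to0^+$, then

$$\int A\,\sigma\,e^{\Theta}\,dk=-4\pi k_*\left(W+o(\|W\|)\right). \tag{2.9}$$

Indeed, $\|W\|=e^{\mathrm{Re}\,\Theta_*+o(k_*)}$, so Proposition 1(a) makes the part away from $\zeta=1$ negligible. Near $\zeta=1$, the function $(\Theta+\log\sigma_j)/\Theta_*$ converges uniformly to the cubic in (2.5). After a local shift of the contour by $k_j-k_*$, Laplace's method gives $\sigma_j(k_j)e^{\Theta(k_j)}(\pi/24ik_*t)^{1/2}(1+o(1))$ for the $j$th term.

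We truncate the series at the optimal order identified in [12], and write

$$U(x,t)=u(x,t)-\sum_{n<n_*}t^nu_n(x),\qquad u_n=\frac{\partial_t^nu(x,0)}{n!},\quad n_*=\lfloor|\Theta_*|/2\rfloor.$$

**Theorem 1.** *If $x<-y_0/\sqrt3$, then as $t\to0^+$, locally uniformly in $x$,*

$$U=-16\,\mathrm{Re}(k_*^2W)+o\left(|k_*|^2\|W\|\right). \tag{2.10}$$

*For $\beta>2$ we take $\theta_0$ to be the value of $\arg k_*$ at the point considered. If $-y_0/\sqrt3\le x<0$, then $U=O(e^{-(1-\epsilon)|\Theta_*|})$ for every $\epsilon>0$.*

For $\beta<4$, equations (2.6) and (2.8) turn (2.10) into (1.3). For $\beta>2$, the waves exceed those from a double pole by a factor $\exp\{(c+o(1))t^{1/\beta-1/2}\}$ with $c=c(x)>0$. The next two subsections contain the proof.

### 2.3. Optimal truncation

Let $\mathcal X$ be the Banach space of continuous functions on $[0,\infty)$ with finite norm $\sup|g|+\|g\|_2+\|H_g\|$. Here $H_g$ is the operator on $L^2(0,\infty)$ with kernel $g(y+z)$. For $g=\int\phi(k)e^{iky}dk$, the norm is at most:

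- $C(\|\phi\|_1+\|\phi\|_\infty)$ on real contours, by Plancherel's theorem;
- $C\|\phi\|_1$ on contours with $\mathrm{Im}\,k\ge c>0$;
- $C\rho\sup|\phi|$ on first-quadrant arcs of radius $\rho\ge1$, by the bound $|g(y)|\le C\min(\rho,1/y)\sup|\phi|$ and Hilbert's inequality.

Put $g_{x,t}(y)=F_-(2x-y,t)$. With $\langle\cdot,\cdot\rangle$ the bilinear pairing, (2.4) gives

$$u=2\partial_x\mathcal J(g_{x,t}),\qquad \mathcal J(g)=g(0)-\langle g,(1+H_g)^{-1}g\rangle.$$

Fix $x_1<0$ and write $w(x_1)=de^{-i\theta_1}$, where $0<\theta_1<\pi/2$. In this subsection and the next, $k_*$, $\Theta_*$ and $n_*$ are evaluated at $x_1$, and $K=|k_*|$. Thus $|\Theta_*|=4dK/3$. The functional $\mathcal J$ is holomorphic, with bounded first and second derivatives, on a ball $\mathcal B\subset\mathcal X$ about $g_{x_1,0}$. We let $x$ range over a small complex disc $|x-x_1|\le\epsilon$, so that Cauchy's estimate controls $\partial_x$.

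For $\rho>K_0$, replace the half-line $k>K_0$ in $F_-$ by four pieces:

1. the arc $|k|=K_0$ from the real axis up to $\arg k=\theta_1$;
2. the ray $\arg k=\theta_1$ out to $|k|=\rho$;
3. the arc $|k|=\rho$ back to the real axis;
4. the half-line $k>\rho$.

Treat $k<-K_0$ by the reflection $k\mapsto-\bar k$. Let $g^\rho_{x,t}$ be what remains when pieces 3 and 4 and their reflections are dropped. It is entire in $t$.

Suppose $t$ is complex and $|t|\le t_\rho:=d/12\rho^2$. Then $8|k|^3|t|\le\frac23d|k|$ on piece 2, so

$$|\sigma e^\Theta|\le Ce^{-(4d/3-3\epsilon)|k|}. \tag{2.11}$$

By dominated convergence, $g^\rho_{x,t}\to g_{x,0}$ as $\rho\to\infty$, uniformly for $|t|\le t_\rho$. Hence there is $\rho_{\min}$ such that $g^\rho_{x,t}\in\mathcal B$ for $\rho\ge\rho_{\min}$ and $|t|\le t_\rho$. Put $J^\rho=\mathcal J(g^\rho_{x,t})$.

At $t=0$, every $t$-derivative of the dropped pieces tends to zero in $\mathcal X$ as $\rho\to\infty$, because $\mathrm{Re}(kw)\ge(y_0-\epsilon)|k|$ on them. By the chain rule, the $n$th Taylor coefficient of $2\partial_xJ^\rho$ therefore tends to $u_n$.

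We now telescope, in the spirit of the Ramis–Sibuya theorem [16]. Let $\rho_j=K+j$ for $j\ge j_0$, where $\rho_{j_0}\in[\rho_{\min},\rho_{\min}+1)$. Put $D_{j_0}=J^{\rho_{j_0}}$, and $D_j=J^{\rho_j}-J^{\rho_{j-1}}$ for $j>j_0$. By (2.11), $D_j$ is holomorphic and bounded by $Ce^{-(4d/3-3\epsilon)\rho_j}$ on the disc of radius $t_{\rho_j}$. If $\mathcal T$ takes the Taylor polynomial of degree $n_*-1$, then

$$J^K-\lim_{\rho\to\infty}\mathcal TJ^\rho=\sum_{j\le0}(1-\mathcal T)D_j-\sum_{j>0}\mathcal TD_j .$$

We evaluate this at the actual time $t=t_K$. Use the Schwarz lemma for $j\le0$ and Cauchy's inequalities for $j>0$. In both cases the $j$th term is at most

$$C(n_*+1)(\rho_j/K)^{2n_*}e^{-(4d/3-3\epsilon)\rho_j}.$$

Reserve a summable factor $e^{-\epsilon\rho_j}$ and maximise the rest over $\rho_j$. Since $2n_*=4dK/3+O(1)$, the sum is $O(e^{-|\Theta_*|+C\epsilon K})$, with the $C$ in the exponent independent of $\epsilon$. Thus, at $x_1$,

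$$2\partial_xJ^K-\sum_{n<n_*}t^nu_n=O\left(e^{-|\Theta_*|+C\epsilon K}\right). \tag{2.12}$$

### 2.4. Switching on the waves

It remains to restore pieces 3 and 4 with $\rho=K$. Let $\theta_*=\arg k_*=\pi/4-\theta_1/2$. At $x=x_1$ and $k=Ke^{i\theta}$,

$$\mathrm{Re}\,\Theta=dK\left(\tfrac23\sin3\theta-2\cos(\theta-\theta_1)\right),\qquad \partial_\theta\mathrm{Re}\,\Theta=-4dK\sin(2\theta+\theta_*)\sin(\theta-\theta_*).$$

The factor $\sin(2\theta+\theta_*)$ is positive on $[0,\theta_1]$. On piece 4, $\mathrm{Re}\,\Theta=-2ky_0$ is decreasing. Also, $\theta_*<\theta_1$ exactly when $x_1<-y_0/\sqrt3$.

If $\theta_*\ge\theta_1$, then $\mathrm{Re}\,\Theta$ is largest at $\theta_1$, where it is at most $-|\Theta_*|$. With (2.12), this proves the last statement of Theorem 1.

If $\theta_*<\theta_1$, there is a strict nondegenerate maximum at $k_*$, and

$$-|\Theta_*|<\mathrm{Re}\,\Theta_*=-|\Theta_*|\sin3\theta_*<0.$$

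Hence $\|g-g^K\|_{\mathcal X}=O(e^{\mathrm{Re}\,\Theta_*+C\epsilon K})$. Expand $\mathcal J(g^K)$ to first order about $g=g_{x,t}$. For small $\epsilon$, each of the following is $O(e^{\mathrm{Re}\,\Theta_*-cK})$: the quadratic remainder, the error (2.12), piece 4, and the part $\theta\le\theta_*/2$ of piece 3.

On the remaining arc $\mathcal C$ we need the derivative of $\mathcal J$. With $\varphi=-(1+H_g)^{-1}g$,

$$D\mathcal J(g)[h]=h(0)+2\langle\varphi,h\rangle+\langle\varphi,H_h\varphi\rangle.$$

For $h=e^{iky}$ this equals $m^2$, where $m=1+\langle\varphi,e^{iky}\rangle$. Note that $e^{-ikx}m$ is the left Jost solution of $u(\cdot,t)$. Applying $2\partial_x$ and adding the reflected arc gives

$$U=\frac4\pi\,\mathrm{Re}\int_{\mathcal C}\frac{k\sigma}{a}\left(m^2+\frac{imm_x}{k}\right)e^\Theta dk+O\left(e^{\mathrm{Re}\,\Theta_*-cK}\right). \tag{2.13}$$

The function $m$ satisfies

$$m=1+\frac1{2ik}\int_{-\infty}^x\left(1-e^{2ik(x-y)}\right)um\,dy.$$

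On $\mathcal C$ we have $\mathrm{Im}\,k\ge cK$, and (1.1) gives $\int_{-\infty}^x(u-u_0)\,dy=O(t)$. Therefore

$$m=1+\frac1{2ik}\int_{-\infty}^xu_0\,dy+O(k^{-2}),\qquad m_x=O(k^{-1}). \tag{2.14}$$

Now (2.9) yields (2.10). All constants are locally uniform in $x_1$. ∎

### 2.5. Correction terms for a double pole

**Theorem 2.** *Let $\beta=2$, with $A_0\neq0$ and $A_1$ arbitrary, and let $\kappa=iA_1/2k_*$. Locally uniformly for $x<-y_0/\sqrt3$,*

$$U=\sqrt{\frac2{3\pi t}}\ \mathrm{Re}\left\{k_*^{1/2}e^{\Theta_*-i\pi/4}\left(\Sigma+O(t\log(1/t))\right)\right\},$$

$$\Sigma=-\frac{2\pi(2k_*)^{-2\kappa}}{\Gamma(\frac12+\nu-\kappa)\Gamma(\frac12-\nu-\kappa)}\left(1-\frac{Q(w)}{k_*}-\frac7{72\Theta_*}\right). \tag{2.15}$$

*Proof.* Neither (2.13) nor (2.2) uses nondegeneracy. Up to errors $O(k^{-2})$, we have $a=e^{(Q_--Q_+)/2k}$ and, by (2.14), $m^2=e^{(Q_--Q(w))/k}$. The constants $Q_\pm$ therefore cancel in $\sigma m^2/a$, leaving the factor $e^{-Q(w)/k}$.

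Put $P=-\Theta''(k_*)=3\Theta_*/k_*^2$, so that $\Theta'''=-P/k_*$. The first relative Laplace correction to $\int ke^\Theta dk$ is

$$\frac1{Pk_*^2}\left(-\frac12+\frac5{24}\right)=-\frac7{72\Theta_*}.$$

The rest of the amplitude is a constant plus a holomorphic term of size $O(k^{-1}\log k)$. Evaluating it at $k_*$ introduces an error $O(k_*^{-2}\log k_*)$. ∎

The factor $(2k_*)^{-2\kappa}$ shows that a nonzero residue changes the waves at relative order $t^{1/2}\log t$. Formula (2.15) also covers $A_0=-N(N+1)$, which needed a separate analysis in [12].

## 3. Complex poles governed by the same exponential

### 3.1. Reduction to a determinant on a finite segment

We now use $F=F_+$. By (2.1),

$$F(2p,t)=G(p,t)+\overline{G(\bar p,t)}+F_{\rm low}(2p,t),\qquad G(p,t)=\frac1{2\pi i}\int_{K_0}^\infty\frac{\sigma(k)}{a(-k)}\,e^{\Theta}\,dk, \tag{3.1}$$

where $\Theta$ is evaluated at $x=p$ and $F_{\rm low}$ is entire in both variables. For $t>0$, rotating the contour to $\arg k=-\pi/6$ shows that $G$ is entire in $p$. For $t=0$, rotations within $|\arg k|\le\pi/3$ continue it to $|\arg w|<5\pi/6$.

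Let $\mathbf F$ be the operator with kernel $F(y+z,t)$ on $L^2(0,\infty)$. For $x<0$, eliminating this half-line from (2.4) leaves the same equation on $(x,0)$, with kernel

$$\tilde F(y,z)=F(y+z,t)-\left\langle F(y+\cdot,t),(1+\mathbf F)^{-1}F(z+\cdot,t)\right\rangle.$$

By Proposition 1(a) and Plancherel's theorem, the second term is holomorphic for $|\mathrm{Im}\,y|,|\mathrm{Im}\,z|<2y_0$ and continuous in $t\ge0$.

Let $\tau(x,t)$ be the Fredholm determinant $\det(1+T)$ on $(0,1)$, where

$$T(s,s')=-x\tilde F((1-s)x,(1-s')x).$$

The formula for the derivative of a Fredholm determinant with respect to an endpoint gives $\partial_x\log\tau=\mathcal K_+(x,x)$. Hence

$$u=2\partial_x^2\log\tau. \tag{3.2}$$

For $t>0$, $\tau$ is holomorphic in $|\mathrm{Im}\,x|<2y_0$. So $u$ is meromorphic there, and its poles are the zeros of $\tau$. The function $\tau(x,0)$ is holomorphic where $0\le\mathrm{Im}\,x<2y_0$ and $|\arg w|<5\pi/6$. It has no zeros there because $u_0$ is holomorphic.

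For $\mathrm{Im}\,x\ge0$, the only part of $T$ that can fail to converge uniformly as $t\to0^+$ is $-xG(p,t)$, with $p=(1-\frac{s+s'}2)x$. We say that kernels *converge* if they converge in $L^2((0,1)^2)$ and their diagonals converge in $L^1(0,1)$. The determinant equals $\det_2(1+T)\exp\int T(s,s)\,ds$, so it is uniformly continuous on bounded sets in this sense [17, ch. 9].

The saddle contribution to $G$ is nearly of rank one. Khruslov [9] used finite-rank approximations of this kind for large times and real $x$.

**Lemma 1.** *Let $t\to0^+$ and $x\to x_\infty\ne0$, with $\|W(x,t)\|$ bounded and $\Theta_*\to\infty$. Suppose that $G=G_1+G_2$ on the segment $[x,0]$, where:*

*(i) the kernel formed with $G_1$ in place of $G$ converges to a kernel $T_0$ with determinant $\tau_0\ne0$;*

*(ii) $G_2=2ik_*(W+o(\|W\|))$, evaluated at $p$, on an initial piece of length $\gg1/|k_*(x)|$, and $G_2=0$ beyond it;*

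*(iii) on that piece, $\mathrm{Re}(-ik_*(p)x)\asymp|k_*(p)|\asymp|k_*(x)|$.*

*Then $\tau(x,t)=\tau_0\,(1+W(x,t)+o(1))$.*

*Proof.* Put $b=-ik_*(x)x$ and $e_b(s)=\sqrt{2b}\,e^{-bs}$. By (2.7),

$$-xG_2(p,t)=W(x,t)\,e_b(s)e_b(s')+o(b)$$

when $|b|(s+s')$ is bounded. By (2.7) and (iii), $|xG_2|\le C|b|e^{-c|b|(s+s')}$ everywhere. Rescale $s$ and $s'$ by $|b|$. Dominated convergence then shows that $T-T_0-We_b\otimes e_b$ converges to zero.

The determinant of $T_0+We_b\otimes e_b$ is $\tau_0(1+W\langle e_b,(1+T_0)^{-1}e_b\rangle)$. The functions $e_b$ are bounded in $L^2$, tend weakly to zero, and satisfy $\langle e_b,e_b\rangle\to1$. Since $T_0$ is compact, the pairing tends to $1$. ∎

### 3.2. The lowest string of poles

Write $X=-\mathrm{Re}\,x$, and define

$$\delta(X,t)=\begin{cases}\dfrac{5-2\beta}{4}\left(\dfrac{3t}{X}\right)^{1/2}\log\dfrac1t,&\beta\le2,\\[3mm] -c_\beta\,\mathrm{Re}\left[(-B)^{1/\beta}\right]\left(\dfrac{12t}{X}\right)^{1/\beta},&\beta>2.\end{cases} \tag{3.3}$$

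When $\beta=2$ and $B=N(N+1)$, replace $5-2\beta$ by $3$. Note that $\delta<0$ for every $B$ if $\beta>2$.

**Theorem 3.** *Fix $0<X_1<X_2$. For small $\eta>0$, consider the rectangle $X_1\le X\le X_2$, $0\le\mathrm{Im}\,x\le y_0+\eta$. Define $W$ with $\theta_0=0$ where $\mathrm{Im}\,x\ge y_0-\eta$, and put $W=0$ below. For each $M$, uniformly where $\|W\|\le M$,*

$$\tau(x,t)=\tau(x,0)\,(1+W+o(1))\qquad\text{as }t\to0^+. \tag{3.4}$$

*In this set the poles of $u$ are paired with the roots of $W=-1$, to within $o(t^{1/2})$. Moreover:*

*(a) each curve $\|W\|=\text{const}>0$ has $\mathrm{Im}\,x=y_0+\delta(X,t)(1+o(1))$;*

*(b) no pole lies below the curve $\|W\|=\frac12$;*

*(c) the number of poles within $O(t^{1/2})$ of the curve $\|W\|=1$ tends to infinity. Unless $\beta>2$ and $B>0$, consecutive poles are $\pi(12t/X)^{1/2}(1+o(1))$ apart.*

*Proof.* For $\mathrm{Im}\,p\le y_0-\eta$, the real contour in (3.1) gives $G(p,t)\to G(p,0)$ uniformly.

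Now let $|\mathrm{Im}\,p-y_0|\le2\eta$ and $X_1/2\le-\mathrm{Re}\,p\le X_2$. After an arc at $|k|=K_0$, take the contour radially to $\zeta=1-\frac12e^{-i\pi/4}$. Then follow $\zeta=1+se^{-i\pi/4}$, $s\ge-\frac12$. If $k_*>0$, then (2.5) gives

$$\mathrm{Re}\,\Theta=-\tfrac12|\Theta_*|\,\mathrm{Im}\,\zeta\left(3-3(\mathrm{Re}\,\zeta)^2+(\mathrm{Im}\,\zeta)^2\right)\le-c|k|$$

on the radial piece, and

$$\mathrm{Re}(\Theta-\Theta_*)=-|\Theta_*|\left(\tfrac32s^2+2^{-3/2}s^3\right)$$

on the line. The corresponding inequalities persist for small $\arg k_*$, and hence for small $\eta$.

By dominated convergence, the arc and the radial piece contribute $G(p,0)+o(1)$. By (2.9), the line contributes $2ik_*(W+o(\|W\|))$. For small $\eta$, the segment $[x,0]$ leaves this region through its lower side, and $\mathrm{Re}(-ik_*(p)x)\ge c|k_*|$ until it does. Applying Lemma 1 along convergent subsequences proves (3.4).

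Near a point $x'$ with $\|W\|\le M$, equation (2.7) gives

$$W(x,t)=W(x',t)\,e^{-2ik_*(x-x')}+o(1)\qquad\text{for }x-x'=O(1/k_*). \tag{3.5}$$

Apply Hurwitz's theorem, using (3.4) with a larger $M$ and a larger rectangle. This pairs the roots of $W=-1$ with the zeros of $\tau$, shows that those zeros are simple, and proves (b).

By (2.7), $\|W\|$ increases with $\mathrm{Im}\,x$. As $\mathrm{Im}\,x\to y_0$,

$$\mathrm{Re}\,\Theta_*\sim2(X/12t)^{1/2}(\mathrm{Im}\,x-y_0).$$

Substitution into (2.6) or (2.8) proves (a).

If $W$ has one term, (c) follows from (3.5). If it has two, then $B>0$, and along $\|W\|=1$ equation (2.8) gives

$$\left|\mathrm{Im}\log(W_1/W_2)\right|\sim4c_\beta B^{1/\beta}\sin(\pi/\beta)\,(X/12t)^{1/2-1/\beta}.$$

This phase passes through an unbounded number of multiples of $2\pi$. By (2.7), points belonging to different multiples are $\gg t^{1/2}$ apart. At each of them $|W|=1$, so (3.5) supplies a nearby root. ∎

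Since $X_2$ may be arbitrarily small, the number of poles in every fixed neighbourhood of $x_0$ tends to infinity. This is true even for $A_0=-N(N+1)$ with $A_1\ne0$, although the inner solution of [12] is then rational and has only $N(N+1)/2$ poles.

### 3.3. Birth of poles for $\beta<2$

For $\beta<2$, the leading-order inner equation on the scale $t^{1/3}$ is linear, and [12] anticipates a further rescaling. The required variables are

$$\ell=\frac{2-\beta}3\log\frac1t,\qquad r_t=(3t)^{1/3}\left(\frac{3\ell}2\right)^{2/3},\qquad x=x_0+e^{2\pi i/3}r_tZ.$$

Define $W$ by (2.6) for $|\arg Z|<\pi/3$ and $|Z|\ge\frac12$, and put $W=0$ elsewhere. In that sector,

$$\Theta_*=\ell Z^{3/2},\qquad \log|W|=\ell(\mathrm{Re}\,Z^{3/2}-1)+O(\log\ell). \tag{3.6}$$

**Theorem 4.** *Let $0<\beta<2$. There is a constant $\tau_0\ne0$ such that $\tau=\tau_0(1+W+o(1))$, uniformly where $Z$ and $W$ are bounded. The distance from $x_0$ to the nearest pole of $u$ is asymptotic to $r_t$. For each $n\in\mathbb Z$ there is a pole*

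$$s_n(t)=x_0+e^{2\pi i/3}(3t)^{1/3}\left[\frac32\left(\ell+\frac{7-2\beta}6\log\ell+\log C_\beta+2\pi in+o(1)\right)\right]^{2/3}, \tag{3.7}$$

*where $C_\beta=(6/\pi)^{1/2}\,\Gamma(\beta)\,(2i)^{(\beta-2)/3}/B$.*

*Proof.* Fix $\gamma$ with $\max(0,\beta-1)<\gamma<1$, and let

$$\mathcal D=\{Z:\ |\arg Z|<\pi/3,\ \mathrm{Re}\,Z^{3/2}\ge1\}.$$

We need three estimates for $G(p,t)$, in which $w$ and $Z$ refer to $p$.

First suppose $\mathrm{Re}\,w\ge|w|/2$. The real contour and Proposition 1(b) give

$$|G(p,t)|\le C|w|^{-\gamma}, \tag{3.8}$$

and $G(p,t)\to G(p,0)$ locally uniformly for $w\ne0$.

Next let $Z$ be bounded. Put $k=e^{-i\pi/6}(r_t/12t)^{1/2}v$, so that $\Theta=\frac\ell2(3Zv-v^3)$. Integrate along a ray $\arg v=\theta$ with $|\theta|<\pi/6$. The part $|k|\le1/r_t$ has $\Theta=O(1)$ and contributes $O(r_t^{-\gamma})$. On the rest, $|\sigma|\le e^{-\ell}\ell^{O(1)}$. Also,

$$\max\mathrm{Re}\,\Theta=\ell\,\left(\mathrm{Re}(Ze^{i\theta})\right)_+^{3/2}(\cos3\theta)^{-1/2}.$$

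If $|\arg Z|<\pi/3$, the choice $\theta=\frac12\arg Z$ makes this $\ell\,\mathrm{Re}\,Z^{3/2}$. Otherwise, taking $\theta$ near $\pm\pi/6$ makes it an arbitrarily small multiple of $\ell$. So on each compact subset of $\mathbb C\setminus\mathcal D$ there is $c>0$ with

$$G=O(t^{c-1/3}). \tag{3.9}$$

Finally, on compact subsets of the open sector $|\arg Z|<\pi/3$, the ray $\theta=\frac12\arg Z$ passes through the saddle. Laplace's method with large parameter $\ell$ gives

$$G=2ik_*W(1+o(1))+O(r_t^{-\gamma}). \tag{3.10}$$

Now take a sequence with $W(x,t)$ bounded and $Z(x)\to Z_0$. By (3.6), $Z_0$ is not interior to $\mathcal D$. In the $Z$ plane, the segment $[x,0]$ tends to the half-line $Z_0+e^{5\pi i/6}\mathbb R_+$. Within the sector, $\mathrm{Re}\,Z^{3/2}$ strictly decreases in this direction. The half-line therefore meets $\mathcal D$ at most at $Z_0$.

If $Z_0\in\partial\mathcal D$, let $G_2$ be the first term of (3.10) on the part of the segment in a small $Z$-disc about $Z_0$. Conditions (ii) and (iii) of Lemma 1 hold, because $|k_*|r_t\asymp\ell$ and $-\pi/3<\arg k_*<0$. If $Z_0\notin\mathcal D$, then $W\to0$ and we take $G_2=0$, so that only (i) is needed.

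To check (i), use (3.9) and (3.10) where $Z(p)$ is bounded. There $s+s'=O(r_t)$, so this part of the kernel has size $O(r_tt^{c-1/3})=o(1)$. Where $|Z(p)|$ exceeds a large constant, (3.8) bounds the kernel by $C(s+s')^{-\gamma}$. This is square integrable and has an integrable diagonal, so dominated convergence applies.

The same bound shows that the limiting determinant is $\tau_0=\lim_{y\uparrow y_0}\tau(iy,0)$. It is nonzero: $(\log\tau(x,0))''=O(w^{-\beta})$ with $\beta<2$, so $\log\tau$ stays bounded. This proves the first assertion.

Poles are paired with roots of $W=-1$ as in (3.5). The equation $W=-1$ reads

$$e^{\Theta_*}\Theta_*^{(2\beta-7)/6}=C_\beta e^{\ell},$$

and solving it gives (3.7). By (3.6) there are no poles with $|Z|\le1-\epsilon$ for small $t$. ∎

## 4. Checks against known formulae

**The $\mathrm{sech}^2$ profile.** For $u_0=\alpha(\alpha+1)\,\mathrm{sech}^2x$, the exact scattering data satisfy $aL=i\sin\pi\alpha/\sinh\pi k$. Hence $\sigma=2\sin\pi\alpha/(1-e^{-2\pi k})$. This agrees with (2.2), since $\nu=\alpha+\frac12$ and $B_1=Q_++Q_-=0$.

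**The leading-order waves.** Inserting $\sigma=-2\cos(\frac\pi2\sqrt{1-4A_0})$ into (1.3) gives equation (2.12) of [12], including its constant $2/(3^{3/4}\pi^{1/2})$.

**The Painlevé II transseries.** Let $\xi=(x-x_0)/(3t)^{1/3}$, so that $\Theta_*=\frac23\xi^{3/2}$, and let $B=\alpha(\alpha+1)$. With $Q$ replaced by $-B/w$, the last factor of (2.15) becomes $1-(96B+7)/(48\xi^{3/2})$. The same factor results from applying the Miura map $F'-F^2$ to the transseries in [12, appendix C.1]. Likewise, $W=-1$ becomes

$$\pi^{-1/2}\sin(\pi\alpha)\,\xi^{-3/4}e^{2\xi^{3/2}/3}=-2,$$

which is their condition for poles of residue $+1$.

**The values $A_0=-N(N+1)$.** Here Theorem 2 gives the leading-order wave

$$(-1)^N3^{-1/4}\pi^{1/2}A_1\,t^{-1/4}(x-x_0)^{-1/4}e^{\Theta_*}+\text{c.c.}$$

This proves that the modulus of the coefficient is independent of $N$ and that its sign alternates, as inferred numerically in [12, appendix A.4]. Our overall sign is opposite to the one printed there. Setting $N=0$ in ours recovers the simple-pole result of Proposition 1(b).

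## 5. Discussion

One exponential $W$ controls both the waves and the lowest poles. On the real line the waves are $2\partial_x^2(W+\overline W)$ to leading order. Near the level of $x_0$, the function $W$ is of order one and the poles lie near the roots of $1+W$. The order $\beta$ enters only through the Stokes multiplier. The double pole treated in [12] is the borderline between a multiplier that is linear in the data and one that is set by turning points.

The following questions are not settled here.

- For $\beta\ge2$ we locate poles only at a fixed distance from $x_0$, so we do not treat the Painlevé II region of [12]. For $\beta>2$, the depth (3.3) becomes comparable with $X$ when $X\asymp t^{1/(\beta+1)}$, which is the inner scale proposed there.
- Our estimates are local in $x$. They do not cover the joint limit $x\to-\infty$, $t\to0^+$, or resolve the transition at $x=-y_0/\sqrt3$.
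- When $A_0=-N(N+1)$ and $A_1=0$, Theorem 2 gives only an upper bound for the waves.
- Entire data, and data that decay only like $x^{-2}$, fall outside our hypotheses. The proofs also rely on integrability.

## Appendix A. Asymptotics of the Stokes multiplier

Put $\omega=kw$ and $\psi_\pm=e^{ky_0}f_\pm(x,\pm k)$. These functions solve $\psi_{ww}=(k^2+q)\psi$, and $\psi_\pm\sim e^\omega$ as $\mathrm{Im}\,\omega\to\pm\infty$. With Wronskians now taken in $\omega$, we have $[\psi_+,\psi_-]=2i\sigma$.

### A.1. The general bound and the case $\beta<2$

On an upward line $\mathrm{Re}(kw)=c>0$ that passes between the two cuts, the Volterra equation gives

$$\sigma=\frac1{2ik}\int q\,e^{2kw}m_+\,dw,\qquad |m_+-1|\le e^\mu-1,\qquad \mu=\frac1{|k|}\int|q|\,|dw|,$$

where $m_+=e^{-\omega}\psi_+$. Taking $c=\epsilon|k|/2$ proves (a).

For $\beta<2$, take $c=1$. Then $\mu=O(|k|^{\beta-2}+|k|^{-1}\log|k|)$, so replacing $m_+$ by $1$ costs $O(\mu^2)=o(k^{\beta-2})$. Bend both ends of the line slightly into $\mathrm{Re}(kw)<0$. Hankel's integral then gives

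$$\int qe^{2kw}dw\sim\frac{2\pi iB(2k)^{\beta-1}}{\Gamma(\beta)},$$

which proves (b).

### A.2. The case $\beta=2$

Write $q=Bw^{-2}+B_1w^{-1}+r(w)$, with $r$ holomorphic at $0$. The equation $\chi''=(1+2\kappa/\omega+B/\omega^2)\chi$ has the Whittaker solutions

$$\chi_\pm=e^{\pm i\pi\kappa}\,\mathrm W_{\kappa,\nu}(2\omega e^{\mp i\pi})=(2\omega)^\kappa e^\omega\left(1-\frac{B+\kappa-\kappa^2}{2\omega}+O(\omega^{-2})\right),\qquad \omega\to1\pm i\infty.$$

Their connection formula [19, §13.14] is

$$[\chi_+,\chi_-]=-\frac{4\pi i}{\Gamma(\frac12+\nu-\kappa)\Gamma(\frac12-\nu-\kappa)}.$$

Work on the line $\mathrm{Re}\,\omega=1$, and fix a small $d_0>0$. For $|w|\le d_0$, put

$$\tilde w=w+\frac1{2k^2}\int_0^wr,\qquad \hat\psi_\pm=(\tilde w')^{-1/2}\chi_\pm(k\tilde w).$$

These functions satisfy $\hat\psi_{ww}=(k^2+q+O(k^{-2}w^{-1}))\hat\psi$. In the variable $\omega$, the error in the potential has $L^1$ norm $O(k^{-3}\log k)$. On each half of the segment, the comparison equation has a fundamental matrix that is bounded together with its inverse.

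At the upper and lower ends, respectively,

$$\hat\psi_\pm=(2k)^\kappa e^{\omega+Q/2k}(1+O(k^{-2})),\qquad \psi_\pm=e^{\omega+(Q-Q_\pm)/2k}(1+O(k^{-2})).$$

The second formula comes from the Volterra equation on $|w|\ge d_0$. The same expressions hold for the $\omega$-derivatives. Gronwall's inequality now gives

$$\psi_\pm=(2k)^{-\kappa}e^{-Q_\pm/2k}\hat\psi_\pm+O(k^{-2})$$

at $\omega=1$, together with the derivatives. Taking the Wronskian proves (2.2).

### A.3. The case $\beta>2$

Let $\lambda$ be one of the roots in (d), and put $w=\lambda v/k$. The equation becomes

$$\psi_{vv}=\lambda^2P\psi,\qquad P=1+q/k^2,$$

with $P=1-v^{-\beta}(1+O(w))$ for small $w$. By (1.2), this expansion holds on the logarithmic cover of a punctured disc.

We use two standard results [13, ch. 6 §11 and ch. 11 §9].

- On a path along which $\mathrm{Re}(\lambda\int\sqrt P)$ increases, the solution that is recessive at the initial end is a multiple of $P^{-1/4}e^{\lambda\int\sqrt P}(1+O(1/\lambda))$, with the corresponding estimate for its derivative. This requires $\int|P^{-1/4}(P^{-1/4})''||dv|$ to be bounded.
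- In a fixed disc about a simple zero of $P$, there are solutions approximated uniformly by Airy functions, with error $O(1/\lambda)$ relative to their envelopes.

**Paths from the turning point.** Let

$$\Psi(v)=v\,{}_2F_1\left(-\tfrac12,-\tfrac1\beta;1-\tfrac1\beta;v^{-\beta}\right).$$

Then $\Psi'=\sqrt{1-v^{-\beta}}$, and Gauss's formula gives $\Psi(1)=c_\beta$. As a function of $v^\beta$, this is a Schwarz–Christoffel map. It sends $0<\arg v<\pi/\beta$ onto the region $V$ bounded by the line $e^{i\pi/\beta}\mathbb R$ and the half-lines $c_\beta+\mathbb R_+$ and $c_\beta-i\mathbb R_+$. In particular, $V$ contains the sector $0<\arg\Psi<\pi/\beta$.

By repeated reflection, $\Psi^{-1}$ continues to the logarithmic cover slit along the segments $[0,c_\beta e^{2\pi in/\beta}]$, $n\in\mathbb Z$. A half-line from $c_\beta$ with direction $|\theta|<\pi/2+\pi/\beta$ meets no slit after its starting point. This is because it is outside the disc $|\Psi|\le c_\beta$ before $|\arg\Psi|$ reaches $2\pi/\beta$.

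**One root.** Suppose $|\arg\lambda|<\pi/\beta$. For small $\epsilon$, the directions $\theta=\pm(\pi/2+\epsilon)-\arg\lambda$ lie in the range just found. The preimages $\Gamma_\pm$ of these half-lines join $v=1$ to the ends at which $\psi_\pm$ are recessive.

Outside a small disc about $v=1$, the ratio $P/(1-v^{-\beta})$ tends to $1$ uniformly on $\Gamma_\pm$. The error integral is bounded there, by Cauchy's estimates. The margin $\epsilon$ preserves monotonicity for $P$ itself and for nearby $\arg k$. Hence, on $\Gamma_\pm$,

$$\psi_\pm=e^{S}P^{-1/4}\exp\left(\lambda\int_{v_1}^v\sqrt P\right)(1+o(1)), \tag{A.1}$$

where $v_1\to1$ is the turning point and $S$ is the corresponding $S_j$. We have used the fact that moving the outer endpoint of the integral defining $S$ to infinity changes it by $O(1/k)$.

In the disc, the solutions with the behaviour (A.1) correspond to $\sqrt\pi(\mathrm{Bi}\mp i\,\mathrm{Ai})$. Match at the point where $\Gamma_\pm$ meets the boundary of the disc. The complementary solution is dominant there, so it enters with relative coefficient $o(1)$. Since $[\mathrm{Ai},\mathrm{Bi}]=1/\pi$, we obtain

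$$[\psi_+,\psi_-]=-2ie^{2S}(1+o(1)).$$

**Two roots.** Now $\arg\lambda_{1,2}=\pm\pi/\beta$ on $\arg k=\theta_0$. Let $\psi_0$ be recessive as $w\to0$ along $\arg w=-\theta_0$, and normalise it to equal $e^{kw}$ at $w=d_0e^{-i\theta_0}$. On this ray $P$ is close to positive, so the monotonicity condition holds. The error integral converges at $0$ because $\beta>2$.

For $\lambda_1$, keep $\Gamma_+$. Replace $\Gamma_-$ by the preimage of $c_\beta-e^{-i\pi/\beta}\mathbb R_+$, taken in the complex conjugate of $V$. This path leads to $v=0$, where $\psi_0$ is recessive. The preceding argument and its mirror image give

$$[\psi_+,\psi_0]=-2ie^{2S_1}(1+o(1)),\qquad [\psi_0,\psi_-]=-2ie^{2S_2}(1+o(1)).$$

Let $\phi$ be the solution with the Cauchy data of $e^{-kw}$ at $w=d_0e^{-i\theta_0}$. Then $[\psi_\pm,\phi]$ and $[\psi_0,\phi]$ all equal $-2+o(1)$. The identity

$$[\psi_+,\psi_-][\psi_0,\phi]=[\psi_+,\psi_0][\psi_-,\phi]+[\psi_0,\psi_-][\psi_+,\phi]$$

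gives the sum in (2.3). Every factor is holomorphic in $k$.

**The action.** Replacing $q$ by $Bw^{-\beta}$, and the outer endpoint by infinity, turns $S_j$ into $\lambda_j\Psi(1)=c_\beta\lambda_j$. The change is $O(\lambda_jw_j)$ near the turning point and $O(|w_j|^{2-\beta}/|k|)$ beyond it. Both are $O(k^{1-4/\beta})$. This completes the proof of Proposition 1. ∎
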